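\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\be}{\mathbf{e}}
\newcommand{\x}{\times}
\newcommand{\imat}{\sqrt{-1}}
\newcommand{\sm}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}

\title[E-polynomials via products of squares]{E-polynomials of
$\SL(2,\CC)$-character varieties \\ via products of squares}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short cut-and-paste proof of the formulas of Mart\'{\i}nez and Mu\~noz for the
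E-polynomials of the $\SL(2,\CC)$-character variety of a curve of genus $3$ and of its twisted
version. Commutators are exchanged for squares, and Cayley--Hamilton then gives a triangular
recursion for four polynomials. The proof is the same in every genus. It needs no point counts,
character tables or monodromy computations.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Let $G=\SL(2,\CC)$ and let $X$ be a compact Riemann surface of genus $g\geq 1$. For $\eps=\pm1$, put
 $$
 V_\eps=\Big\{(A_1,B_1,\ldots,A_g,B_g)\in G^{2g} \,\Big|\, \prod_{i=1}^g [A_i,B_i]=\eps\,\Id\Big\},
 \qquad [A,B]=ABA^{-1}B^{-1}.
 $$
The quotients by conjugation, $\cM=V_1/\!/G$ and $\cM^1=V_{-1}/\!/G$, are the character variety
and the twisted character variety of $X$.

Their E-polynomials have been found in two ways. The geometric method of Logares, Mu\~noz and
Newstead \cite{LMN} stratifies $V_\eps$ by the conjugacy types of the commutators and computes the
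monodromy of the resulting fibrations. They treated $g=1,2$. Building on those cases, Mart\'{\i}nez
and Mu\~noz settled $g=3$ in \cite{MM3}, and used it to start an induction on the genus in
\cite{MM}. The method was later recast as a topological quantum field theory \cite{GLM,GP}, which
Vogel \cite{Vo} extended to non-orientable surfaces.

The arithmetic method of Hausel and Rodriguez-Villegas \cite{HRV} was applied to $\cM^1$ by Mereb
\cite{Me} and to $\cM$ by Baraglia and Hekmati \cite{BH}. This gives the simplest earlier proof
that we know. Its calculation is short because it starts from substantial results: Katz's theorem
comparing point counts with Hodge numbers, Frobenius' formula, the character table of
$\SL(2,\FF_q)$ and, for $\cM$, a description of the $\FF_q$-points of a singular GIT quotient.

Here we obtain a short calculation without any of these, using only $2\x2$ matrices and the general
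properties of E-polynomials and quotients listed in Section \ref{sec:method}. We prove the following
known formulas. The case $g=3$ is the main theorem of \cite{MM3}.

\begin{thm}\label{thm:main}
Let $g\geq1$, $r=2g-2$ and $q=uv$. Then
 \begin{align*}
 e(\cM)={}&(q^3-q)^r+(q^2-1)^r+\tfrac{4^g-1-q}{2}(q^2-q)^r+\tfrac{4^g-1+q}{2}(q^2+q)^r\\
  &-4^gq^r+\tfrac q2\big((q-1)^{r+1}+(q+1)^{r+1}\big),\\
 e(\cM^1)={}&(q^3-q)^r+(q^2-1)^r+(2^{2g-1}-1)(q^2-q)^r-2^{2g-1}(q^2+q)^r.
 \end{align*}
In particular, for $g=3$,
 \begin{align*}
 e(\cM)&=q^{12}-4q^{10}+74q^8+375q^6+16q^4+q^2+1,\\
 e(\cM^1)&=q^{12}-4q^{10}+6q^8-252q^7-14q^6-252q^5+6q^4-4q^2+1.
 \end{align*}
\end{thm}

The proof exploits the fact that squaring is almost a bijection from $\PGL(2,\CC)$ to $G$. An
explicit substitution turns each commutator into a product of two squares (Lemma
\ref{lem:squares}). A symmetry allows us to take all the variables but one in $\PGL(2,\CC)$
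(Proposition \ref{prop:signs}). Finally, in place of conjugacy types, we record only whether a
partial product is the identity, upper unitriangular or upper triangular. The effect of one more
square on these data is triangular (Proposition \ref{prop:step}).

The closest earlier work is \cite{Vo}. There squares in $G$ are added one at a time, and the
representation varieties of $X$ and of the connected sum of $2g$ real projective planes are shown to
have the same virtual class. Vogel explains this coincidence by point counting; its analogue for
finite groups goes back to Frobenius and Schur \cite{FS}. Lemma \ref{lem:squares} realizes it by a
bijection, built on the classical change of generators for the Klein bottle group. Splitting the
cohomology under sign changes is familiar from \cite{Hi,HT}, and Proposition \ref{prop:signs} adapts
the well-known transitivity of the mapping class group on the non-zero classes of $H_1(X,\ZZ_2)$. For
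$\cM$ we subtract the reducible locus, as in \cite{LM,MM3,BH}.

\section{E-polynomials}\label{sec:method}

\subsection{Basic properties}

The E-polynomial of a complex quasi-projective variety $Z$ is
 $$
 e(Z)=\sum_{i,j,k}(-1)^k\,h^{i,j}\big(H^k_c(Z)\big)\,u^iv^j,
 $$
where the $h^{i,j}$ are the Hodge numbers of Deligne's mixed Hodge structure. We use these standard
properties (see \cite{De,PS}).
\begin{itemize}
\item We have $e(\CC)=q$, and $e$ is additive over finite partitions into locally closed subsets.
So it extends to constructible sets, and it is preserved by bijective morphisms, which are piecewise
isomorphisms. It is multiplicative for products, hence for Zariski locally trivial fibrations.
\item Let $\Gamma=\{\pm1\}^n$ act on $Z$. For a homomorphism $\kappa:\Gamma\to\{\pm1\}$, let
$e_\kappa(Z)$ be the contribution of the $\kappa$-eigenspace of $H^*_c(Z)$ to $e(Z)$. It is additive
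over $\Gamma$-stable partitions. For a subgroup $K$ we have $H_c^*(Z/K)=H_c^*(Z)^K$, so
 \begin{equation}\label{eqn:quot}
 e(Z/K)=\sum_{\kappa|_K=1}e_\kappa(Z).
 \end{equation}
For a single involution we write $e(Z)^+=e(Z/\ZZ_2)$ and $e(Z)^-=e(Z)-e(Z)^+$. By the K\"unneth
formula, $e(Z)^+-e(Z)^-$ is multiplicative for products.
\end{itemize}

\subsection{Fibrations}

Throughout, $P=\PGL(2,\CC)=G/\{\pm\Id\}$, $n=2g$ and $m=q^3-q$. Let $H\subset G$ be the subgroup of
upper triangular matrices, $\overline H$ its image in $P$, and $U\subset H$ the subgroup with
diagonal entries $1$. As varieties, $U\cong\CC$ and $H\cong\overline H\cong\CC^*\x\CC$. The map
$G\to G/H=\PP^1$ has local sections, so every $G$-equivariant morphism to $\PP^1$ is Zariski locally
trivial. In particular $e(G)=e(P)=m$.

Recall that the points of $V_\eps/\!/G$ are the conjugacy classes of semisimple tuples. The
irreducible tuples, those with no invariant line, form an open set $V_\eps^{irr}$. It is an \'etale
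locally trivial principal $P$-bundle over an open subset of the quotient \cite{LuM,Lu}. Therefore
 \begin{equation}\label{eqn:free}
 e(V_\eps^{irr}/P)=e(V_\eps^{irr})/m.
 \end{equation}
This holds for any principal $P$-bundle $Y\to M$, for the following standard reason. The bundle
$Y\to Y/\overline H$ is Zariski locally trivial, since $\overline H$ is connected and solvable
\cite{Se}. The $\PP^1$-bundle $Y/\overline H\to M$ has $e(Y/\overline H)=(q+1)e(M)$, by Leray--Hirsch
applied to the first Chern class of its relative tangent bundle.

\subsection{Building blocks}

Let $Q=\{x\in G\mid \tr x=0\}$. A matrix in $Q$ has eigenvalues $\pm\imat$ and is determined by its
ordered pair of eigenlines. So $Q$ is $\PP^1\x\PP^1$ minus the diagonal. The involution $x\mapsto-x$
exchanges the two lines, and the quotient is $\PP^2$ minus a conic. Thus
 $$
 e(Q)=q^2+q,\qquad e(Q)^+=q^2,\qquad e(Q)^-=q.
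 $$
For $x\in G$, the Cayley--Hamilton identity gives
 \begin{equation}\label{eqn:CH}
 -x^2=\Id-(\tr x)\,x,\qquad \tr(-x^2)=2-(\tr x)^2.
 \end{equation}

\begin{lem}\label{lem:root}
The morphism $P\to G$, $\pm x\mapsto -x^2$, sends $Q/\ZZ_2$ to $\Id$, and maps its complement
bijectively onto $\{C\in G\mid \tr C\neq2\}$.
\end{lem}

\begin{proof}
By \eqref{eqn:CH}, the two sets are mapped into $\{\Id\}$ and $\{\tr C\neq 2\}$. Also by
\eqref{eqn:CH}, if $\tr C\neq2$, a solution of $-x^2=C$ has to be $x=(\Id-C)/t$ with $t^2=2-\tr C$.
This matrix has determinant $1$ and trace $t$, so it is a solution.
\end{proof}

\section{E-polynomials of the representation varieties}\label{sec:rep}

\subsection{From commutators to squares}

\begin{lem}\label{lem:squares}
There is a bijection $\theta:G^2\to G^2$, $(A,B)\mapsto(x,y)$, such that
 $$
 [A,B]=x^2y^2,\qquad \theta(\eta A,\eta' B)=(\eta x,\eta\eta' y)\quad\text{for }\eta,\eta'=\pm1.
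 $$
The source and the target are each divided into three locally closed pieces, stable under sign
changes, between which $\theta$ gives isomorphisms.
\end{lem}

\begin{proof}
Write $B=(b_{ij})$ and $\delta=b_{22}-b_{11}$. Define $J=J(B)\in G$ to be
 $$
 \imat\begin{pmatrix}1&\delta/b_{21}\\0&-1\end{pmatrix},\qquad
 \imat\begin{pmatrix}1&0\\ \delta/b_{12}&-1\end{pmatrix},\qquad
 \imat\begin{pmatrix}0&1\\1&0\end{pmatrix}
 $$
on the pieces $\{b_{21}\neq0\}$, $\{b_{21}=0\neq b_{12}\}$, $\{b_{21}=b_{12}=0\}$, respectively. Then
$J(-B)=J(B)$ and $\tr J=\tr (JB)=0$. So $J^2=(JB)^2=-\Id$, which gives $JBJ^{-1}=B^{-1}$. Put $x=AJ$
and $y=x^{-1}B^{-1}$. Then
 $$
 x^2y^2=xB^{-1}x^{-1}B^{-1}=A(JB^{-1}J^{-1})A^{-1}B^{-1}=[A,B].
 $$
The inverse map is $B=(xy)^{-1}$, $A=xJ(B)^{-1}$. The remaining claims can be read from these formulas.
\end{proof}

Fix $\eps$. Applying $\theta$ to each pair $(A_i,B_i)$, we get $e(V_\eps)=e(W)$, where
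 $$
 W=\{(x_1,\ldots,x_n)\in G^n\mid x_1^2\cdots x_n^2=\eps\,\Id\}.
 $$
The group $\Gamma=\{\pm1\}^n$ acts on $W$ by sign changes. Let $K\subset \Gamma$ be the subgroup that
fixes $x_1$. Then $W/\Gamma\subset P^n$ and $W/K\subset G\x P^{n-1}$ are defined by the same equation
as $W$. Put
 $$
 E_0=e(W/\Gamma),\qquad E_1=e(W/K)-e(W/\Gamma).
 $$

\begin{prop}\label{prop:signs}
We have $e(V_\eps)=E_0+(2^n-1)E_1$.
\end{prop}

\begin{proof}
Identify $\kappa\in\FF_2^n$ with the homomorphism $(\eta_i)\mapsto\prod\eta_i^{\kappa_i}$ on $\Gamma$.
By \eqref{eqn:quot}, $E_0=e_{(0,\ldots,0)}(W)$ and $E_1=e_{(1,0,\ldots,0)}(W)$. So we must show that
$e_\kappa(W)$ is the same for all $\kappa\neq0$.

Fix $i<n$. Define $W'\subset G^n$ like $W$, but with variables $A,B$ in positions $i,i+1$, and with
$[A,B]$ in place of $x_i^2x_{i+1}^2$. The maps $(A,B)\mapsto(AB,B)$ and $(A,B)\mapsto(A,BA)$ preserve
$[A,B]$, so they are automorphisms of $W'$. They normalize $\Gamma$, acting on its coordinates $i,i+1$
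by the two elementary matrices, which generate $\GL(2,\FF_2)$. Hence $e_\kappa(W')$ is the same for the
three non-zero values of $(\kappa_i,\kappa_{i+1})$, the other entries being fixed.

The same is then true of $e_\kappa(W)$. Indeed, $\theta$ identifies $W'$ with $W$ piece by piece,
equivariantly up to an automorphism of these two coordinates of $\Gamma$. Taking $i=n-1,\ldots,1$ in
turn, and replacing $(\kappa_i,\kappa_{i+1})$ by $(1,0)$ whenever it is non-zero, we move any
$\kappa\neq0$ to $(1,0,\ldots,0)$.
\end{proof}

\subsection{Adding one square}

Let $Z$ be a $G$-variety and $\Phi:Z\to G$ a morphism, equivariant for conjugation. We attach to it
the vector
 $$
 \be(\Phi)=(a,b,c,d)=\big(e(\Phi^{-1}(\Id)),\ e(\Phi^{-1}(U)),\ e(\Phi^{-1}(H)),\ e(Z)\big).
 $$
The map $\Phi':Z\x P\to G$, $\Phi'(z,\pm x)=-\Phi(z)x^2$, is again equivariant.

\begin{prop}\label{prop:step}
The vector $\be(\Phi')=(a',b',c',d')$ is given by
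 \begin{align*}
 a'&=(q^2+q)a-(q+1)b+d, & c'&=(q^2-1)c+(q-1)^2d,\\
 b'&=(q^2-q)b+c+(q-1)d, & d'&=(q^3-q)d.
 \end{align*}
\end{prop}

\begin{proof}
The formula for $d'$ is clear. Let $S$ be one of the groups $\{\Id\}$, $U$, $H$. By Lemma
\ref{lem:root}, $(\Phi')^{-1}(S)$ consists of $\Phi^{-1}(S)\x (Q/\ZZ_2)$ and of a part that maps
bijectively onto $\{(z,C)\mid \tr C\neq2,\ \Phi(z)C\in S\}$. Replace $C$ by the variable
$s=(\Phi(z)C)^{-1}\in S$. Since $\tr C=\tr C^{-1}=\tr(s\Phi(z))$, we get
 \begin{equation}\label{eqn:step}
 e\big((\Phi')^{-1}(S)\big)=q^2e(\Phi^{-1}(S))+e(S)\,d-e(N_S),
 \end{equation}
where $N_S=\{(z,s)\in Z\x S\mid \tr(s\Phi(z))=2\}$.

A matrix of trace $2$ in $G$, other than $\Id$, has a unique eigenline. This defines an equivariant
map $N_{\{\Id\}}-\Phi^{-1}(\Id)\to\PP^1$ with fibre $\Phi^{-1}(U-\{\Id\})$. So
 $$
 e(N_{\{\Id\}})=a+(q+1)(b-a).
 $$
For the other two groups, write $\Phi(z)=(\phi_{ij})$ and $s=\sm{\lambda&t\\0&\lambda^{-1}}$, where
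$\lambda=1$ if $S=U$. The equation of $N_S$ is
 $$
 \lambda\phi_{11}+t\phi_{21}+\lambda^{-1}\phi_{22}=2.
 $$
If $\Phi(z)\notin H$, then $\phi_{21}\neq0$ and the equation determines $t$. If $\Phi(z)\in H$, then
$\phi_{22}=\phi_{11}^{-1}$, so the equation says $\lambda\phi_{11}=1$ and leaves $t$ free. Hence
 $$
 e(N_U)=(d-c)+qb,\qquad e(N_H)=(q-1)(d-c)+qc.
 $$
Now substitute in \eqref{eqn:step}, with $e(S)=1$, $q$ and $q^2-q$, respectively.
\end{proof}

\subsection{Solving the recursion}

The linear map of Proposition \ref{prop:step} is diagonalized by $d$ and the three forms
 $$
 \gamma=(q+1)c-d,\qquad \beta=(q-1)b-c,\qquad \alpha=ma-d-q\gamma-\tfrac12(q+1)^2\beta.
 $$
Indeed, substitution gives $d'=md$, $\gamma'=(q^2-1)\gamma$ and $\beta'=(q^2-q)\beta$. Using these
and $(q^2-1)b=d+\gamma+(q+1)\beta$, we find
 \begin{align*}
 ma'&=(q^2+q)\big(ma+(q-2)d-\gamma-(q+1)\beta\big),\\
 d'+q\gamma'+\tfrac12(q+1)^2\beta'&=(q^2+q)(q-1)\big(d+\gamma+\tfrac12(q+1)\beta\big).
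 \end{align*}
The difference is $\alpha'=(q^2+q)\alpha$. So the first entry $a_k$ of the vector reached after $k$
steps satisfies
 \begin{equation}\label{eqn:solved}
 m\,a_k=m^kd+q(q^2-1)^k\gamma+\tfrac12(q+1)^2(q^2-q)^k\beta+(q^2+q)^k\alpha.
 \end{equation}

As $n$ is even, the equation of $W$ can be written $\eps(-x_1^2)\cdots(-x_n^2)=\Id$. Both $E_0$ and
$E_1$ are therefore instances of $a_k$.
\begin{itemize}
\item For $E_0$, we make $n$ steps, starting from a point with $\Phi=\eps\,\Id$.
\item For $E_1$, by linearity, we make $n-1$ steps, starting from the vector of $x\mapsto-\eps x^2$
on $G$ minus the vector of the same map on $P$. Its entries are the polynomials $e(\,\cdot\,)^-$, for
the involution $x\mapsto -x$, of the preimages in $G$ of $\Id$, $U$, $H$, $G$. By \eqref{eqn:CH},
these preimages are
 $$
 Q,\ Q,\ H\cup Q,\ G\quad(\eps=1),\qquad\quad \{\pm\Id\},\ \pm U,\ H\cup Q,\ G\quad(\eps=-1).
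 $$
We have $e(H)^-=e(G)^-=0$. Each of $\pm U$ and $H\cap Q$ is a pair of disjoint affine lines exchanged
by the involution. So $e(\pm U)^-=q$ and $e(H\cup Q)^-=0+q-q=0$.
\end{itemize}
The initial data are thus
 $$
 \renewcommand{\arraystretch}{1.25}
 \begin{array}{cr|c|c|ccc}
  &\eps&k&(a,b,c,d)&\gamma&\beta&\alpha\\ \hline
 E_0& 1&n&(1,1,1,1)&q&q-2&\frac12q(q-1)^2\\
 E_0&-1&n&(0,0,1,1)&q&-1&-\frac12(q-1)^2\\
 E_1& 1&n-1&(q,q,0,0)&0&q^2-q&\frac12m(q-1)\\
 E_1&-1&n-1&(1,q,0,0)&0&q^2-q&-\frac12m(q-1)
 \end{array}
 $$
Divide \eqref{eqn:solved} by $m^2$, using $m=q(q^2-1)=(q+1)(q^2-q)=(q-1)(q^2+q)$. With $r=n-2$, the
result is
 \begin{align}
 E_0/m&=m^r+(q^2-1)^r+
 \begin{cases}
 \frac{q-2}{2}(q^2-q)^r+\frac q2(q^2+q)^r,&\eps=1,\\[2pt]
 -\frac12(q^2-q)^r-\frac12(q^2+q)^r,&\eps=-1,
 \end{cases}\label{eqn:E0}\\
 E_1/m&=\tfrac12(q^2-q)^r+\tfrac\eps2(q^2+q)^r.\label{eqn:E1}
 \end{align}

\section{E-polynomial of the twisted character variety}\label{sec:twisted}

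Commutators of elements of $H$ lie in $U$, and $-\Id\notin U$. So every tuple in $V_{-1}$ is
irreducible, and $e(\cM^1)=e(V_{-1})/m$ by \eqref{eqn:free}. Proposition \ref{prop:signs}, together
with \eqref{eqn:E0} and \eqref{eqn:E1}, gives
 $$
 e(\cM^1)=m^r+(q^2-1)^r+(2^{n-1}-1)(q^2-q)^r-2^{n-1}(q^2+q)^r.
 $$
For $g=3$ we have $n=6$, $r=4$. The first two terms add up to
 \begin{equation}\label{eqn:common}
 (q^4+1)(q^2-1)^4=q^{12}-4q^{10}+7q^8-8q^6+7q^4-4q^2+1,
 \end{equation}
and the last two to $-q^8-252q^7-6q^6-252q^5-q^4$. This proves Theorem \ref{thm:main} for $\cM^1$.

\section{E-polynomial of the character variety}\label{sec:untwisted}

\subsection{The reducible locus}

Let $R=V_1-V_1^{irr}$. Let $R_1$ be the variety of tuples in $V_1$ with a chosen invariant line, and
$R_2$ that of tuples with an ordered pair of distinct invariant lines. The group $\ZZ_2$ acts on $R_2$
by exchanging the lines. Then
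 \begin{equation}\label{eqn:incl}
 e(R)=e(R_1)-e(R_2)+e(R_2/\ZZ_2)=e(R_1)-e(R_2)^-.
 \end{equation}
To check this, divide $R$ according to the number of invariant lines. Where there is one,
$R_1\to R$ is bijective and $R_2$ is empty. Where there are two, $R_2\to R_1$ and $R_2/\ZZ_2\to R$ are
bijective. What remains is the finite set of scalar tuples, each of which contributes
$(q+1)-(q^2+q)+q^2=1$.

The variety $R_1$ maps equivariantly to $\PP^1$ with fibre $V_1\cap H^n$. We have
 $$
 \left[\begin{pmatrix}\lambda&s\\0&\lambda^{-1}\end{pmatrix},
 \begin{pmatrix}\mu&t\\0&\mu^{-1}\end{pmatrix}\right]
 =\begin{pmatrix}1&\mu(\lambda^2-1)t-\lambda(\mu^2-1)s\\0&1\end{pmatrix}.
 $$
So $V_1\cap H^n$ is defined by one linear equation in the $n$ upper right entries. The equation is
trivial exactly when all the diagonal entries are $\pm1$. Hence
 $$
 e(R_1)=(q+1)\Big(\big((q-1)^n-2^n\big)q^{n-1}+2^nq^n\Big)=m\big((q-1)(q^2-q)^r+2^nq^r\big).
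 $$

A point of $R_2$ is given by the two lines and the $n$ eigenvalues on the first of them. So
$R_2\cong Q\x(\CC^*)^n$, with $\ZZ_2$ acting by $x\mapsto -x$ on $Q$ and by inversion on each $\CC^*$.
The quotient of $\CC^*$ by inversion is $\CC$, so $e(\CC^*)^+=q$ and $e(\CC^*)^-=-1$. It follows that
 $$
 e(R_2)^+\pm e(R_2)^-=(q^2\pm q)(q\mp1)^n=m(q\mp1)^{r+1}.
 $$
Now \eqref{eqn:incl} gives
 \begin{equation}\label{eqn:R}
 e(R)/m=(q-1)(q^2-q)^r+2^nq^r-\tfrac12(q-1)^{r+1}+\tfrac12(q+1)^{r+1}.
 \end{equation}

Let $\cM^{red}$ be the image of $R$ in $\cM$. Its points are the classes of diagonal tuples, so there
is a bijective morphism $(\CC^*)^n/\ZZ_2\to\cM^{red}$. Therefore
 \begin{equation}\label{eqn:Mred}
 e(\cM^{red})=\tfrac12(q-1)^n+\tfrac12(q+1)^n.
 \end{equation}

\subsection{Final result}

By \eqref{eqn:free}, $e(\cM)=e(V_1)/m-e(R)/m+e(\cM^{red})$. Proposition \ref{prop:signs}, together
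with \eqref{eqn:E0} and \eqref{eqn:E1}, gives
 $$
 e(V_1)/m=m^r+(q^2-1)^r+\tfrac{2^n-3+q}{2}(q^2-q)^r+\tfrac{2^n-1+q}{2}(q^2+q)^r.
 $$
Subtracting \eqref{eqn:R} and adding \eqref{eqn:Mred}, we obtain
 \begin{align*}
 e(\cM)={}&m^r+(q^2-1)^r+\tfrac{2^n-1-q}{2}(q^2-q)^r+\tfrac{2^n-1+q}{2}(q^2+q)^r\\
 &-2^nq^r+\tfrac q2\big((q-1)^{r+1}+(q+1)^{r+1}\big).
 \end{align*}
For $g=3$, the first two terms give \eqref{eqn:common}, the next two give $67q^8+382q^6+63q^4$, and
the second line is $q^6-54q^4+5q^2$. The sum is
 $$
 e(\cM)=q^{12}-4q^{10}+74q^8+375q^6+16q^4+q^2+1,
 $$
which completes the proof of Theorem \ref{thm:main}. \qed

\begin{thebibliography}{99}

\bibitem{BH} D. Baraglia and P. Hekmati, \emph{Arithmetic of singular character varieties and their
$E$-polynomials}, Proc. London Math. Soc. (3) \textbf{114} (2017), 293--332; arXiv:1602.06996.

\bibitem{De} P. Deligne, \emph{Th\'eorie de Hodge II, III}, Publ. Math. IH\'ES \textbf{40} (1971),
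5--57, and \textbf{44} (1974), 5--77.

\bibitem{FS} G. Frobenius and I. Schur, \emph{\"Uber die reellen Darstellungen der endlichen Gruppen},
Sitzungsber. Preuss. Akad. Wiss. (1906), 186--208.

\bibitem{GP} \'A. Gonz\'alez-Prieto, \emph{Motivic theory of representation varieties via Topological
Quantum Field Theories}, arXiv:1810.09714.

\bibitem{GLM} \'A. Gonz\'alez-Prieto, M. Logares and V. Mu\~noz, \emph{A lax monoidal Topological
Quantum Field Theory for representation varieties}, arXiv:1709.05724.

\bibitem{HRV} T. Hausel and F. Rodriguez-Villegas, \emph{Mixed Hodge polynomials of character
varieties}, with an appendix by N. M. Katz, Invent. Math. \textbf{174} (2008), 555--624.

\bibitem{HT} T. Hausel and M. Thaddeus, \emph{Mirror symmetry, Langlands duality, and the Hitchin
system}, Invent. Math. \textbf{153} (2003), 197--229.

\bibitem{Hi} N. J. Hitchin, \emph{The self-duality equations on a Riemann surface}, Proc. London Math.
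Soc. (3) \textbf{55} (1987), 59--126.

\bibitem{LM} S. Lawton and V. Mu\~noz, \emph{E-polynomial of the $\SL(3,\CC)$-character variety of free
groups}, Pacific J. Math. \textbf{282} (2016), 173--202.

\bibitem{LMN} M. Logares, V. Mu\~noz and P. E. Newstead, \emph{Hodge polynomials of
$\SL(2,\CC)$-character varieties for curves of small genus}, Rev. Mat. Complut. \textbf{26} (2013),
635--703.

\bibitem{LuM} A. Lubotzky and A. R. Magid, \emph{Varieties of representations of finitely generated
groups}, Mem. Amer. Math. Soc. \textbf{58} (1985), no. 336.

\bibitem{Lu} D. Luna, \emph{Slices \'etales}, M\'em. Soc. Math. France \textbf{33} (1973), 81--105.

\bibitem{MM3} J. Mart\'{\i}nez and V. Mu\~noz, \emph{E-polynomials of $\SL(2,\CC)$-character varieties
of complex curves of genus $3$}, Osaka J. Math. \textbf{53} (2016), 645--681.

\bibitem{MM} J. Mart\'{\i}nez and V. Mu\~noz, \emph{E-polynomials of the $\SL(2,\CC)$-character
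varieties of surface groups}, arXiv:1407.6975.

\bibitem{Me} M. Mereb, \emph{On the E-polynomials of a family of character varieties}, arXiv:1006.1286.

\bibitem{PS} C. Peters and J. Steenbrink, \emph{Mixed Hodge structures}, Springer, Berlin, 2008.

\bibitem{Se} J.-P. Serre, \emph{Espaces fibr\'es alg\'ebriques}, S\'eminaire C. Chevalley \textbf{3}
(1958), expos\'e 1.

\bibitem{Vo} J. Vogel, \emph{A Topological Quantum Field Theory for character varieties of
non-orientable surfaces}, arXiv:2009.12310.

\end{thebibliography}

\end{document}
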